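\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cp}{\mathcal P}

\newtheorem*{Maintheorem}{Main Theorem}
\newtheorem*{Complement}{Complement}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\title[A short construction of Markov structures]{A short construction of Markov structures for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Alves, Luzzatto and Pinheiro: if the time that a non-uniformly expanding map needs to start expanding has a polynomial tail, then the map induces a Markov map on a ball, and the return time obeys the same tail bound. Critical points and discontinuities are allowed, and transitivity is not needed. The partition is selected greedily, and its tail is read off from one recursive inequality.
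\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

The aim of this note is to give a simpler proof of the Main Theorem of Alves, Luzzatto and Pinheiro \cite{ALP}. Combined with the work of Young \cite{Y1,Y2}, that theorem yields rates of mixing and the Central Limit Theorem for non-uniformly expanding maps in any dimension. We first recall the hypotheses, then state the theorem, and then compare the argument with the earlier ones.

\subsection{Non-uniform expansion}

Let $M$ be a compact Riemannian manifold with normalized volume $\leb$ (for manifolds with boundary see Remark~\ref{r.boundary}). Let $f\colon M\to M$ be a $C^2$ local diffeomorphism outside a closed \emph{critical/singular set} $\cs$. If $\cs$ is empty we put $\dist(x,\cs)=1$. The set $\cs$ is assumed to be non-degenerate: there are $B>1$ and $\beta>0$ such that, for $x\notin\cs$, unit vectors $v\in T_xM$ and $\dist(x,y)<\dist(x,\cs)/2$,
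\begin{enumerate}
\item[(S1)] $B^{-1}\dist(x,\cs)^{\beta}\le\|Df(x)v\|\le B\dist(x,\cs)^{-\beta}$;
\item[(S2)] $\big|\log\|Df(x)^{-1}\|-\log\|Df(y)^{-1}\|\big|\le B\dist(x,y)\dist(x,\cs)^{-\beta}$;
\item[(S3)] $\big|\log|\det Df(x)|-\log|\det Df(y)|\big|\le B\dist(x,y)\dist(x,\cs)^{-\beta}$.
\end{enumerate}
For $0<\delta\le1$, let $d_\delta(x)=\dist(x,\cs)$ if this distance is at most $\delta$, and $d_\delta(x)=1$ otherwise. There are two dynamical hypotheses. The first is \emph{non-uniform expansion}: for some $\lambda>0$, the orbit of almost every $x$ avoids $\cs$ and
\begin{equation}\tag{$*$}
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|Df(f^jx)^{-1}\|^{-1}\ge\lambda .
\end{equation}
The second is \emph{slow approximation} to $\cs$: for each $\varepsilon>0$ there is $\delta$ such that, almost everywhere,
\begin{equation}\tag{$**$}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}-\log d_\delta(f^jx)\le\varepsilon .
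\end{equation}
As in \cite{ALP}, only one sufficiently small $\varepsilon$ is used. Put $q=\max\{1,\beta\}$, and fix any $\varepsilon<\lambda/(4q)$ together with a corresponding $\delta$. Let $\Gamma_n$ be the complement of the set of points $x$ whose orbit avoids $\cs$ and satisfies, for all $m\ge n$,
\[
\frac1m\sum_{j=0}^{m-1}\log\|Df(f^jx)^{-1}\|^{-1}\ge\frac\lambda2
\quad\text{and}\quad
\frac1m\sum_{j=0}^{m-1}-\log d_\delta(f^jx)\le2\varepsilon .
\]
Thus $\Gamma_n$ is the set where the expansion time or the recurrence time of \cite{ALP} exceeds $n$. Conditions $(*)$ and $(**)$ imply $\leb(\Gamma_n)\to0$.

\subsection{Markov structure}

\begin{Maintheorem}
Let $f$ satisfy {\rm(S1)--(S3)}, $(*)$ and $(**)$, and suppose that $\leb(\Gamma_n)=\mathcal O(n^{-\gamma})$ for some $\gamma>0$. Then there are a ball $\Delta\subset M\setminus\cs$, a countable partition $\cp$ (mod $0$) of $\Delta$ into topological balls with $C^2$ boundary, and a function $R\colon\Delta\to\mathbb N$, constant on each element of $\cp$, such that $F=f^R$ has the following properties.
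\begin{enumerate}
\item \emph{Markov:} $F$ maps each $U\in\cp$ onto $\Delta$ as a $C^2$ diffeomorphism.
\item \emph{Uniform expansivity:} $\|DF(x)^{-1}\|^{-1}\ge2$ on each $U\in\cp$. The separation time $s(x,y)$, that is, the least $i\ge0$ for which $F^ix$ and $F^iy$ lie in different elements of $\cp$, is finite for almost every pair $(x,y)$.
\item \emph{Bounded volume distortion:} there is $K>0$ such that, if $1\le s(x,y)<\infty$,
\[
\left|\frac{\det DF(x)}{\det DF(y)}-1\right|\le K\,2^{-s(Fx,Fy)}.
\]
\item \emph{Polynomial tail:} $\leb\{R>n\}=\mathcal O(n^{-\gamma})$.
\end{enumerate}
\end{Maintheorem}

This is the Main Theorem of \cite{ALP} without its transitivity assumption. The separation time there is one less than ours, so item (3) implies the corresponding item in \cite{ALP}.

The original proof adapts a construction of Young \cite{Y1}. It protects the elements already chosen by collars that carry waiting times, keeps the mass of the waiting points small relative to that of the others, and ends with a case analysis on the distribution of hyperbolic times. Gou\"ezel \cite{G} found a second proof, which also reaches exponential and stretched exponential rates. He builds an auxiliary partition with finitely many images, for which transitivity is not required, estimates its tail by a combinatorial study of forbidden times, and then induces a second time. Pinheiro \cite{P} prevents overlaps by using nested sets as bases in place of round balls.

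The closest work is that of Alves, Dias and Luzzatto \cite{ADL}; see also \cite{ADLP}. They select maximal disjoint families of preimages of a ball, and show that the \emph{satellites}, made of the rejected preimages, have summable measures. By counting hyperbolic times against satellites they prove that $R$ is integrable. To obtain rates, Alves and Li \cite{AL} combined this construction with Gou\"ezel's estimates, in a partially hyperbolic setting. An abstract framework for such constructions is given in \cite[Chapter~5]{A2}.

The simplicity of the partition used here does not cost anything in the rates. In the last section, which is not needed for the Main Theorem, we recover Gou\"ezel's faster rates for it.

\begin{Complement}
Assume only {\rm(S1)--(S3)}, $(*)$ and $(**)$. Then the same construction satisfies items {\rm(1)--(3)}, and there are $C,a>0$ and $N\ge0$ such that
\[
\leb\{R>n+N\}\le\leb(\Gamma_n)+Ce^{-an}\quad\text{for all }n\ge1.
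\]
\end{Complement}

\subsection{Remarks}

\subsubsection*{Strategy.}
At step $n$ we take as many disjoint preimages of $\Delta$ as will fit in the part of $\Delta$ that is still uncovered. If a point has hyperbolic time $n$ and remains uncovered, then it lies in a collar of relative measure $\mathcal O(\sigma^{n-j})$ around an element chosen at some step $j\le n$. The selection rule and this estimate are versions of those in \cite{ADL}.

The new point is that they already imply the tail bound. Late collars are either very thin or attached to late elements, and the total measure of late elements is bounded by the tail that we want to estimate. On the other hand, a point outside $\Gamma_n$ that is uncovered at step $n$ has been in a late collar a number of times proportional to $n$. So the measure $u_n$ of the uncovered set satisfies
\begin{equation}\label{e.intro}
u_n\le\leb(\Gamma_n)+\frac Cn\,(u_k+\sigma^k),\qquad k=\lfloor\theta n/4\rfloor,
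\end{equation}
for some constants $C,\theta>0$ and $\sigma<1$. Because of the factor $1/n$, item (4) follows by induction. This replaces the waiting times and the case analysis of \cite{ALP}, as well as the combinatorial tail estimates of \cite{G,AL}.

\subsubsection*{Technical issues.}
Three further choices keep the proof short. First, expansion and distance to $\cs$ are merged into one function, so that hyperbolic times come from a single use of Pliss' argument \cite{Pl}. Second, the base $\Delta$ is placed in a minimal member of a finite family of forward invariant open sets, which avoids any appeal to invariant measures or dense orbits. Third, elements are ordered, and their collars are measured, at the hyperbolic time and not at the return time. Then recent and old elements need no separate treatment.

\subsubsection*{Overview of the paper.}
Section~\ref{s.scale} provides inverse branches and the base. The partition is defined in Section~\ref{s.algorithm}, and items (1)--(3) are checked in Section~\ref{s.induced}. Section~\ref{s.collars} contains two lemmas on collars, from which item (4) is deduced in Section~\ref{s.tail}. Section~\ref{s.fast} proves the Complement. No result from the papers above is used in the proofs.

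\section{Reaching large scale}\label{s.scale}

We discard the values of $f$ on $\cs$. Thus $f^n$ is a local diffeomorphism defined on an open set, and $f^n(E)$ denotes the image of the part of $E$ on which it is defined. A \emph{branch} of $f^n$ is a $C^2$ map $g$, defined on an open set, with $f^n\circ g=\mathrm{id}$. It is a diffeomorphism onto an open set.

\begin{Lemma}\label{l.unique}
Let $g\colon W\to M$ be a branch of $f^j$, and let $E$ be a connected subset of the domain of $f^j$ with $f^j(E)\subset W$. If $E$ meets $g(W)$, then $g\circ f^j=\mathrm{id}$ on $E$.
\end{Lemma}

\begin{proof}
The set $\{z\in E: g(f^jz)=z\}$ is closed in $E$. It equals $E\cap g(W)$, so it is also open in $E$ and nonempty.
\end{proof}

\subsubsection*{Hyperbolic times.}
The next two lemmas are variants of \cite[Lemmas 5.4 and 5.2]{ABV}; the notion of hyperbolic time goes back to \cite{A1}. Define $c>0$ by $3c=\lambda/2-2q\varepsilon$, and set
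\[
\sigma=e^{-c},\qquad \varphi(x)=\log\|Df(x)^{-1}\|^{-1}+q\log d_\delta(x).
\]
Since $\dist(x,\cs)\ge\delta\,d_\delta(x)$, $d_\delta\le1$ and $q\ge\beta$, condition (S1) gives $\varphi\le A:=\log(B\delta^{-\beta})$. We call $n\ge1$ a \emph{hyperbolic time} for $x$, and write $x\in H_n$, if $f^n$ is defined at $x$ and
\[
\sum_{j=n-k}^{n-1}\varphi(f^jx)\ge2ck\quad\text{for all }1\le k\le n.
\]
Using $d_\delta\le1$ again, this implies
\begin{equation}\label{e.hyp}
\prod_{j=n-k}^{n-1}\|Df(f^jx)^{-1}\|\le\sigma^{2k}\,d_\delta(f^{n-k}x)^q\quad\text{for all }1\le k\le n.
\end{equation}

\begin{Lemma}\label{l.pliss}
Let $\theta=\min\{1,c/A\}$. Each $x\notin\Gamma_n$ has at least $\theta n$ hyperbolic times in $[1,n]$.
\end{Lemma}

\begin{proof}
Put $S_m=\sum_{j<m}(\varphi(f^jx)-2c)$. Then $S_0=0$, and $S_n\ge cn$ because $x\notin\Gamma_n$. The running maximum $\max_{i\le m}S_i$ can increase only when $m$ is a hyperbolic time, and then it increases by at most $A$.
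\end{proof}

\begin{Lemma}\label{l.branch}
There are $\rho,C_0>0$ such that for each $x\in H_n$ there is a branch $g=g_{n,x}$ of $f^n$ on $B(f^nx,6\rho)$ with $g(f^nx)=x$ and the following properties:
\begin{enumerate}
\item $f^j\circ g$ is $\sigma^{n-j}$-Lipschitz for $0\le j\le n$;
\item $\log|\det Dg|$ is $C_0$-Lipschitz.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B_1=B(2/\delta)^\beta$. Choose $r=6\rho$ smaller than $\delta/8$, than $c/B_1$, and than the convexity radius of $M$. For $w\notin\cs$, let $Z(w)$ be the closed ball of radius $r\,d_\delta(w)^q$ around $w$. Any $y,z\in Z(w)$ satisfy
\[
\dist(y,\cs)>\delta\,d_\delta(w)/2\quad\text{and}\quad\dist(y,z)<\delta\,d_\delta(w)/4 .
\]
By (S2) and (S3), both $\log\|Df^{-1}\|$ and $\log|\det Df|$ are therefore Lipschitz on $Z(w)$ with constant $B_1d_\delta(w)^{-q}$. In particular,
\begin{equation}\label{e.near}
\|Df(y)^{-1}\|\le\sigma^{-1}\|Df(w)^{-1}\|\quad\text{for }y\in Z(w).
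\end{equation}

Write $x_j=f^jx$ and $L_k=\sigma^{-k}\prod_{j=n-k}^{n-1}\|Df(x_j)^{-1}\|$, with $L_0=1$. By \eqref{e.hyp} we have $L_k\le\sigma^kd_\delta(x_{n-k})^q$ for $1\le k\le n$. Starting from $g_0=\mathrm{id}$, we construct $C^2$ maps $g_k\colon B(x_n,r)\to Z(x_{n-k})$ such that
\[
f\circ g_k=g_{k-1},\qquad g_k(x_n)=x_{n-k},\qquad\|Dg_k\|\le L_k .
\]
Suppose that $g_{k-1}$ is given. For $y\in B(x_n,r)$, let $\alpha$ be the radial geodesic from $x_n$ to $y$, and lift $g_{k-1}\circ\alpha$ under $f$, starting at $x_{n-k}$. While the lift is in $Z(x_{n-k})$, its speed is at most $L_k\|\alpha'\|$ by \eqref{e.near}, so its length is at most $\sigma r\,d_\delta(x_{n-k})^q$. Hence it stays in the interior of the compact set $Z(x_{n-k})\subset M\setminus\cs$, and the whole curve lifts. Let $g_k(y)$ be the endpoint of the lift. Lifts depend continuously on the curve, so $g_k$ is locally the composition of $g_{k-1}$ with a local inverse of $f$. It is thus $C^2$, and \eqref{e.near} gives $\|Dg_k\|\le L_k$.

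Take $g=g_n$. Item (1) holds because $f^j\circ g=g_{n-j}$ and the ball is convex. In the sum
\[
\log|\det Dg|=-\sum_{k=1}^n\log|\det Df|\circ g_k ,
\]
the $k$th term has Lipschitz constant at most $B_1d_\delta(x_{n-k})^{-q}L_k\le B_1\sigma^k$. This proves item (2), with $C_0=B_1/(1-\sigma)$.
\end{proof}

For $x\in H_n$, the \emph{hyperbolic pre-ball} $V_n(x)=g_{n,x}(B(f^nx,\rho))$ is connected, and
\begin{equation}\label{e.preball}
f^j(V_n(x))\subset B(f^jx,\rho\sigma^{n-j})\quad\text{for }0\le j\le n.
\end{equation}

\subsubsection*{Choosing the base.}

\begin{Lemma}\label{l.base}
There are a convex ball $\Delta=B(p,\eta)\subset M\setminus\cs$, an integer $n_0\ge1$, and finitely many branches $h_i\colon B(p,2\eta)\to M$ of iterates $f^{m_i}$, $m_i\ge0$, with the following property. If $n\ge n_0$ and $x\in H_n\cap\Delta$, then $B(f^nx,\rho)$ contains the image of some $h_i$.
\end{Lemma}

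\begin{proof}
Cover $M$ by finitely many open balls $W_i$ of radius $\rho/2$. The sets $O_i=\bigcup_{m\ge0}f^m(W_i)$ are open and forward invariant. Let $O$ be one of them that is minimal for inclusion, and let $I=\{i:W_i\subset O\}$. For $i\in I$ we have $O_i\subset O$, and hence $O_i=O$.

The set $\cs$ has measure zero by $(*)$, so we can pick $p\in O\setminus\cs$. For each $i\in I$, some iterate $f^{m_i}$ sends a point of $W_i$ to $p$. So, for small $\eta$, we have $B(p,2\eta)\subset O\setminus\cs$, and there are branches $h_i\colon B(p,2\eta)\to W_i$ of $f^{m_i}$ for all $i\in I$. Choose $n_0$ with $\rho\sigma^{n_0}\le\eta$.

If $n\ge n_0$ and $x\in H_n\cap\Delta$, then $V_n(x)\subset B(p,2\eta)\subset O$ by \eqref{e.preball}. Therefore $B(f^nx,\rho)=f^n(V_n(x))\subset O$. Any $W_i$ containing $f^nx$ lies in this ball, and so $i\in I$.
\end{proof}

We put $T_i=h_i(\Delta)$ and $N=\max_i m_i$. Increasing $n_0$, we may assume that
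\begin{equation}\label{e.n0}
\sigma^{n_0}\|Dh_i\|\le1/2\quad\text{on $\Delta$, for every }i.
\end{equation}

\begin{Remark}\label{r.boundary}
If $M$ has a boundary, we regard it as part of $\cs$, as in \cite{G}. We then embed $M$ in a closed manifold, and define $O_i$ only for the balls $W_i$ contained in $M$. The proofs are otherwise unchanged.
\end{Remark}

\section{The selection algorithm}\label{s.algorithm}

For each $n\ge n_0$ and $x\in H_n\cap\Delta$, fix an index $i$ given by Lemma~\ref{l.base}. We call
\[
U_n(x)=g_{n,x}(T_i)\subset V_n(x)
\]
a \emph{candidate of order $n$}. It need not contain $x$.

Put $\Delta_n=\Delta$ for $0\le n<n_0$, and $\cp_n=\emptyset$ for $1\le n<n_0$. For $n\ge n_0$, let $\cp_n$ be a maximal family of pairwise disjoint candidates of order $n$ contained in $\Delta_{n-1}$, and set
\[
\Delta_n=\Delta_{n-1}\setminus\bigcup_{U\in\cp_n}U .
\]
Finally, let $\cp=\bigcup_{n\ge1}\cp_n$. Its elements are disjoint nonempty open sets, so $\cp$ is countable. For each $U\in\cp_n$ we fix one representation $U=g_{n,x}(T_i)$, and write
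\[
g_U=g_{n,x},\qquad T_U=T_i,\qquad R|_U=n+m_i .
\]
The domain of $g_U$ is a ball of radius $6\rho$, and the concentric ball of radius $\rho$ contains $\overline{T_U}$.

\section{The induced map}\label{s.induced}

We shall see in Section~\ref{s.tail} that $\leb(\Delta_n)\to0$. Hence $\cp$ is a partition mod $0$ of $\Delta$. Granting this, we verify items (1)--(3) of the Main Theorem.

\subsubsection*{The Markov property.}
If $U\in\cp$ and $T_U=T_i$, then $G_U=g_U\circ h_i$ is a branch of $f^{R(U)}$, defined on a neighbourhood of $\overline\Delta$, and $G_U(\Delta)=U$. So $U$ is a topological ball with $C^2$ boundary, and $F\colon U\to\Delta$ is a $C^2$ diffeomorphism with inverse $G_U$. In particular, all iterates of $F$ are defined almost everywhere.

\subsubsection*{Expansion.}
Lemma~\ref{l.branch}(1) and \eqref{e.n0} give $\|DG_U\|\le1/2$ on $\Delta$. Since $\Delta$ is convex, it follows that
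\begin{equation}\label{e.sep}
\dist(x,y)\le2\eta\,2^{-s(x,y)} .
\end{equation}
This proves item (2).

\subsubsection*{Distortion.}
We have $\log|\det DG_U|=\log|\det Dg_U|\circ h_i+\log|\det Dh_i|$. There are finitely many $h_i$, and each is a $C^2$ diffeomorphism near $\overline\Delta$. By Lemma~\ref{l.branch}(2), this function is therefore Lipschitz on $\Delta$, with a constant $L$ independent of $U$. The determinant of $DF$ has constant sign on $U$, so for $x,y\in U$ we get
\[
\left|\log\frac{\det DF(x)}{\det DF(y)}\right|\le L\dist(Fx,Fy)\le2\eta L\,2^{-s(Fx,Fy)} .
\]
Item (3) follows, with $K=2\eta Le^{2\eta L}$.

\section{Collar estimates}\label{s.collars}

To treat the boundary of $\Delta$ like the boundaries of the elements of $\cp$, we set $\cp_0=\{\Delta\}$, $g_\Delta=\mathrm{id}_M$ and $T_\Delta=\Delta$. For $U\in\cp_0\cup\cp$ and $0<r\le5\rho$, define the \emph{collar}
\[
Q(U,r)=g_U\big(\{z:\dist(z,\partial T_U)<r\}\big).
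\]
The set in braces lies in the domain of $g_U$.

\begin{Lemma}\label{l.volume}
There is $C_1>0$ such that $\leb(Q(U,r))\le C_1r\leb(U)$ for all such $U$ and $r$.
\end{Lemma}

\begin{proof}
Only finitely many sets occur as $T_U$, and each is bounded by a compact $C^2$ hypersurface. So the $r$-neighbourhood of $\partial T_U$ has measure at most $C'r\leb(T_U)$, with $C'$ independent of $U$ and $r$. By Lemma~\ref{l.branch}(2), applying $g_U$ changes ratios of measures by a factor of at most $e^{12\rho C_0}$.
\end{proof}

\begin{Lemma}\label{l.cover}
If $n\ge n_0$ and $x\in H_n\cap\Delta_n$, then $x\in Q(U,\rho\sigma^{n-j})$ for some $0\le j\le n$ and some $U\in\cp_j$.
\end{Lemma}

\begin{proof}
By the maximality of $\cp_n$, the candidate $U_n(x)$ meets either $M\setminus\Delta$ or some $U\in\cp_j$ with $1\le j\le n$. The same is then true of $V_n(x)$.

In the first case, \eqref{e.preball} shows that $B(x,\rho\sigma^n)$ meets both $\Delta$ and its complement. So it meets $\partial\Delta$, and $x\in Q(\Delta,\rho\sigma^n)$.

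In the second case, $f^j(V_n(x))$ meets $T_U$ and lies in $B(f^jx,\rho\sigma^{n-j})$. Its diameter is at most $2\rho$, so it is contained in the domain of $g_U$. Lemma~\ref{l.unique} gives $x=g_U(f^jx)$. As $x\notin U$, we have $f^jx\notin T_U$. Thus $B(f^jx,\rho\sigma^{n-j})$ meets both $T_U$ and its complement, and hence meets $\partial T_U$. This means that $x\in Q(U,\rho\sigma^{n-j})$.
\end{proof}

\section{The tail of the return times}\label{s.tail}

Write $u_n=\leb(\Delta_n)$. We now prove \eqref{e.intro}.

\begin{Proposition}\label{p.recursion}
There is $C_2>0$ such that, whenever $k=\lfloor\theta n/4\rfloor\ge n_0$,
\[
u_n\le\leb(\Gamma_n)+\frac{C_2}{n}\,(u_k+\sigma^k).
\]
\end{Proposition}

\begin{proof}
Let $w_j=\sum_{U\in\cp_j}\leb(U)$. The elements of $\cp$ are disjoint, and those of order greater than $k$ lie in $\Delta_k$. Hence
\[
\sum_{j\ge0}w_j\le2\quad\text{and}\quad\sum_{j>k}w_j\le u_k .
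\]
By Lemmas~\ref{l.volume} and~\ref{l.cover}, we have $\leb(H_i\cap\Delta_i)\le C_1\rho\sum_{j=0}^i\sigma^{i-j}w_j$ for $i\ge n_0$. Summing over $i>2k$, and separating $j>k$ from $j\le k$, we obtain
\[
\sum_{i>2k}\leb(H_i\cap\Delta_i)\le\frac{C_1\rho}{1-\sigma}\,(u_k+2\sigma^k).
\]
By Lemma~\ref{l.pliss}, each $x\in\Delta_n\setminus\Gamma_n$ has at least $\theta n-2k\ge\theta n/2$ hyperbolic times $i$ in $(2k,n]$. For each of them $x\in H_i\cap\Delta_i$, because $\Delta_n\subset\Delta_i$. So the left-hand side above is at least $\frac{\theta n}2\leb(\Delta_n\setminus\Gamma_n)$, and the result follows.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Put $v_n=n^\gamma u_n$. For large $n$ we have $\theta n/8\le k<n$, so Proposition~\ref{p.recursion} gives
\[
v_n\le n^\gamma\leb(\Gamma_n)+\frac{C_2}{n}\Big(\frac8\theta\Big)^{\gamma}\big(v_k+k^\gamma\sigma^k\big).
\]
The sequences $n^\gamma\leb(\Gamma_n)$ and $k^\gamma\sigma^k$ are bounded. Hence there are $C_3$ and $n_1$ such that $v_n\le C_3+v_k/2$ for all $n\ge n_1$. By induction, $v_n\le\max\{2C_3,n_1^\gamma\}$ for every $n$. Thus $u_n=\mathcal O(n^{-\gamma})$, and in particular $\cp$ is a partition mod $0$ of $\Delta$. Since $R\le n+N$ on $\Delta\setminus\Delta_n$, we have $\leb\{R>n+N\}\le u_n$, which proves item (4).
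\end{proof}

\section{Faster rates}\label{s.fast}

Here we prove the Complement. The rate of decay of $\leb(\Gamma_n)$ was not used in Sections~\ref{s.scale}--\ref{s.collars}, so it suffices to show that $\leb(\Delta_n\setminus\Gamma_n)$ decays exponentially. The idea of covering the hyperbolic times of a point by disjoint intervals, each charged to one collar, comes from \cite{G}. We replace the counting done there by the integral of a single function, in the spirit of the John--Nirenberg inequality \cite{JN}.

A \emph{mark} is a pair $(U,t)$, with $U\in\cp_j$ for some $j\ge0$ and with $t\ge0$ an integer. Its \emph{interval} is $[j,j+t]$, and its collar is $Q(U,\rho\sigma^t)$.

\begin{Lemma}\label{l.nest}
Suppose that the collars of two marks $(U,t)$ and $(U',t')$ intersect, where $U\in\cp_j$, $U'\in\cp_{j'}$ and $j'>j+t$. Then $U'\subset Q(U,5\rho\sigma^t)$.
\end{Lemma}

\begin{proof}
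Let $E$ be the image under $g_{U'}$ of the ball of radius $2\rho$ concentric with its domain. This set is connected and contains both $U'$ and the collar of $(U',t')$, so it meets $Q(U,\rho\sigma^t)$. By Lemma~\ref{l.branch}(1), the diameter of $f^j(E)$ is at most $4\rho\sigma^t$. Hence $f^j(E)$ lies in the $5\rho\sigma^t$-neighbourhood of $\partial T_U$, and Lemma~\ref{l.unique} gives $E\subset Q(U,5\rho\sigma^t)$.
\end{proof}

\begin{proof}[Proof of the Complement]
Let $b_t=\kappa\sigma^{-t/2}$, where $\kappa>0$ is so small that $5\rho C_1\sum_{t\ge0}b_t\sigma^t\le1/2$. A \emph{chain} is a sequence of marks $(U_1,t_1),\dots,(U_\ell,t_\ell)$, with $\ell\ge1$, such that $U_{i+1}\in\cp$ and $U_{i+1}\subset Q(U_i,5\rho\sigma^{t_i})$ for $i<\ell$. Define
\[
\Phi=1+\sum_{\text{chains}}b_{t_1}\cdots b_{t_\ell}\,\mathbf 1_{Q(U_\ell,\rho\sigma^{t_\ell})} .
\]
Given $(U_i,t_i)$, the possible sets $U_{i+1}$ are disjoint, so by Lemma~\ref{l.volume} their total measure is at most $5\rho C_1\sigma^{t_i}\leb(U_i)$. The same bound, with $i=\ell$, holds for the measure of the last collar. Summing successively over $t_\ell,U_\ell,t_{\ell-1},\dots,t_1,U_1$, we find that the chains of length $\ell$ contribute at most $2\cdot2^{-\ell}$ to the integral of $\Phi$. Therefore $\int\Phi\,d\!\leb\le3$.

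Now let $x\in\Delta_n\setminus\Gamma_n$. By Lemma~\ref{l.cover}, each hyperbolic time of $x$ in $[n_0,n]$ is the right endpoint of the interval of a mark whose collar contains $x$. Take such a mark for the last of these times, then one for the last time to the left of its interval, and so on. This produces marks $(U_i,t_i)$ with disjoint intervals that cover all these times. By Lemma~\ref{l.pliss},
\[
\sum_i(t_i+1)\ge\theta n-n_0 .
\]
Order these marks from left to right. By Lemma~\ref{l.nest}, every nonempty subsequence of them is a chain, and its last collar contains $x$. Consequently
\[
\Phi(x)\ge\prod_i(1+b_{t_i})\ge e^{a_0(\theta n-n_0)},
\qquad\text{where}\quad a_0=\inf_{t\ge0}\frac{\log(1+b_t)}{t+1}>0 .
\]
Markov's inequality gives $\leb(\Delta_n\setminus\Gamma_n)\le3e^{-a_0(\theta n-n_0)}$. Hence $u_n\to0$, and the required bound follows from $\leb\{R>n+N\}\le u_n$.
\end{proof}

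\end{document}
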